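# Tight Makespan Bounds for Unlabeled Discs without Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We are given $m$ unit discs in the plane and $m$ target positions, such that the discs can be matched to targets at distance at most $d$. The discs move simultaneously, at speed at most 1, and any disc may end at any target. No separation is assumed, so the discs may touch. We show that the time needed in the worst case is $\Theta(d+m^{1/4})$, for every $d\ge 3$. When each disc has a prescribed target, we show that $O(d+m^{1/4}\log m)$ time suffices. The best published upper bound for both versions is $O(d+\sqrt m)$.

## I. Introduction

When many robots share a workspace and move in parallel, the natural cost of a motion plan is its duration, or *makespan*. If some robot has to travel a distance $d$, then the makespan is at least $d$. Robots with room around them can meet this bound up to a constant factor. Tightly packed robots must first create room, and the room has to come from the outside of the swarm. We determine how much time this costs.

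### A. Related work

The algorithmic study of coordinated discs goes back to Schwartz and Sharir [13]. Amid obstacles, even deciding whether unlabeled unit discs can reach their targets is PSPACE-hard [1]. Adler, de Berg, Halperin and Solovey [2] showed that the picture changes in a simple polygon when the start and target positions are at distance at least 4 from each other. The robots then behave like pebbles on a graph [11], and a plan can be found efficiently. Later work weakened the separation [4] and obtained guarantees on the total path length [8], [14].

The makespan was studied by Demaine, Fekete, Keldenich, Meijer and Scheffer [7], whose work is the closest to ours. For well-separated discs in the plane they achieve makespan $O(d)$, which they call *constant stretch*. Chinta, Han and Yu [6] obtain constant-factor optimal plans for separation above $8/3$. Without separation, Demaine et al. prove an upper bound of $O(d+\sqrt m)$, and they give a labeled instance that requires time $\Omega(m^{1/4})$.

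This leaves open how the makespan of dense instances depends on $m$ and $d$. In particular, constant stretch is guaranteed by these results only when $d=\Omega(\sqrt m)$. For unlabeled discs we know of no earlier lower bound other than $d$.

### B. Our contribution

We settle the unlabeled problem: the worst-case makespan is $\Theta(d+m^{1/4})$ for all $d\ge3$. Thus makespan $O(d)$ can be guaranteed exactly when $d=\Omega(m^{1/4})$. For labeled discs we prove $O(d+m^{1/4}\log m)$, which is within a logarithmic factor of optimal for all $d\ge 3$.

As in Adler et al. [2], separation turns the continuous problem into a pebble problem, in which a vacancy is relocated by shifting all pebbles along a path. We cannot afford to separate all the robots. We show, however, that the robots near a line can be separated in constant time, while those on either side move as rigid bodies. This lets us shift a whole bundle of pebble paths through a packing of maximum density in constant time, and so transport robots in bulk.

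For the lower bound we ask the robots to turn a hexagonal packing by $30^\circ$. We show that the orientation of a packing can change only at a rate proportional to its free area.

Several ingredients are borrowed. Rounding separated discs to a grid, spreading robots by their rank in $x$ and $y$, moving robots between tiles along a flow, and bounding the area gained in a given time all appear in [7]. We also use row–column–row routing [3], the Beneš network [5], Rogers' proof of Thue's theorem as presented in [9], Hall's theorem for bounded-displacement matchings as in [12], and the bond-orientational order parameter of [10].

## II. Preliminaries

Let $\mathcal D_r(p)$ be the open disc of radius $r$ centered at $p$. We identify a robot with its center. A *configuration* is a finite family of points at pairwise distance at least 2. In a *motion*, each robot follows a path at speed at most 1, and the robots form a configuration at all times.

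An instance consists of a start configuration $S$ and a target configuration $T$, each with $m\ge2$ points. In the labeled version a bijection $S\to T$ is given, and the *displacement* is the largest distance between corresponding points. In the unlabeled version the displacement is the minimum of this quantity over all bijections. We write $M_{\rm u}(m,d)$ and $M_{\rm l}(m,d)$ for the supremum of the optimal makespan over all unlabeled and labeled instances, respectively, of displacement at most $d$. Clearly $M_{\rm u}\le M_{\rm l}$.

Motions are reversible, and a motion of duration $t$ keeps every robot within distance $t$ of where it began. We also use the following fact throughout.

**Observation 1.** *If two robots are translated horizontally, and their offsets are ordered like their $x$-coordinates, then their distance does not decrease.*

Hence we may sort the robots by $x$-coordinate and move them, at constant velocities, by any nondecreasing sequence of horizontal offsets. We call this a *push*. Pushes in other directions are defined likewise.

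The *sites* are the points of the hexagonal lattice
$$H=\{(x,\sqrt3\,y): x,y\in\mathbb Z,\ x\equiv y \pmod 2\}.$$
We tile the plane with the translates of the rectangle $[-\frac12,\frac{15}2)\times\sqrt3\,[-\frac12,\frac72)$ by integer combinations of $(8,0)$ and $(0,4\sqrt3)$. These rectangles are the *cells*. A cell contains 16 sites, has area $16\cdot2\sqrt3$, and has diameter less than 10.6. *Rows* and *columns* consist of cells, and an *array* is a rectangle of cells.

## III. Basic properties of dense motions

### A. Steps that take constant time

In this subsection the configurations are labeled, $\delta\ge1$, and the time bounds do not depend on the number of robots.

**Lemma 1.** *Let $P,Q$ be configurations with displacement at most $\delta$, each with pairwise distances at least 14. Then $P$ can be moved to $Q$ in time depending only on $\delta$.*

*Proof.* Round $P$ to the nearest points of $8\mathbb Z^2$, and $Q$ to the nearest points of $8\mathbb Z^2+(4,0)$. Moving straight to the rounded points is safe, since $14-8\sqrt2>2$. The robots are now pebbles on the grid graph with vertex set $4\mathbb Z^2$.

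The contents of the endpoints of every edge in a matching can be swapped simultaneously. Each robot steps a distance 1 to its right, travels along its edge, and steps back. Two robots on the same edge pass at distance 2, and vertex-disjoint edges are at least 4 apart.

All start and target vertices are distinct, so it suffices to transpose the two vertices of each robot. These differ by at most $\delta'=\delta+8$ in each coordinate. Take the four tilings by squares of side $4\delta'$ that are offset by $0$ or $2\delta'$ in each coordinate. Every pair lies within a square of one of them, and we assign it to that square. We process the tilings one after the other. Within a square, the assigned transpositions form a product of a bounded number of edge swaps, and all the squares of one tiling can work in parallel. ∎

The next lemma creates separation using room in one direction only.

**Lemma 2.** *Let $P,Q$ be configurations in a strip of width $\delta$, with displacement at most $\delta$. Then $P$ can be moved to $Q$ in time depending only on $\delta$.*

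*Proof.* By Lemma 1 it suffices to bring $P$, and likewise $Q$, to pairwise distance 14 in bounded time. Let the strip be vertical. Cut it into layers of width $1/10$, and push the $j$th layer by $200j$.

Number the robots of a layer from bottom to top. Consecutive robots differ in height by more than $1.99$. Each even robot has two odd neighbors, where we imagine an extra robot at the top if necessary. Move it perpendicularly away from the line through these neighbors, to either side if it lies on the line, until its $x$-coordinate has changed by 5. Its distances to the two neighbors do not decrease. Its height changes by at most $5\cdot0.1/3.98<0.13$, so it stays more than $3.7$ above or below every other robot of the layer.

The layer now consists of a left, a middle and a right class, and within each class heights differ by more than $3.7$. Push the left and right classes outwards by 60. Then move the $i$th robot from the bottom of each class to the right by $15\,(i \bmod 4)$. All distances are now at least 14. ∎

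We call $(P,Q)$ a *$(k,\delta)$-step* if its displacement is at most $\delta$ and there are $k$ lines with the following property: any two robots that start in the same face of the arrangement, at distance more than $\delta$ from every line, have the same displacement vector.

**Lemma 3.** *A $(k,\delta)$-step can be performed in time depending only on $k$ and $\delta$.*

*Proof.* We use induction on $k$. For $k=0$ the step is a translation. Otherwise let the last line be the $y$-axis. Call a robot *left*, *middle* or *right* according as it starts at $x<-\delta$, at $|x|\le\delta$, or at $x>\delta$. For a large $G=G(k,\delta)$, obtain $P'$ and $Q'$ from $P$ and $Q$ by translating the left robots by $(-G,0)$ and the right robots by $(G,0)$. A push takes $P$ to $P'$.

In $Q$, all robots with $x<-2\delta$ are left and all robots with $x>2\delta$ are right. Push these outwards by $G$. Among the remaining robots, translate the left ones by $(-6\delta,0)$ and the right ones by $(6\delta,0)$. The result is a configuration, because the three groups are now $2\delta\ge2$ apart. Lemma 2 reaches it in time independent of $G$, so for large $G$ the pushed robots are not disturbed. Finally, let the two outer groups continue outwards until their offsets are $\mp G$. This is safe by Observation 1, and it produces $Q'$.

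It remains to move $P'$ to $Q'$. The middle robots are handled by Lemma 2. The left robots form a $(k-1,\delta)$-step, and so do the right robots. These three motions take time independent of $G$, so they do not interfere when $G$ is large. ∎

**Corollary 4.** *Fix $\delta$. Let $P,Q$ lie in a strip of width $w\ge1$ and have displacement at most $\delta$. Then $P$ can be moved to $Q$ in time $O(w)$, with every robot staying within distance $O(1)$ of its initial position.*

*Proof.* Let the strip be vertical. In $P_t$, place every robot whose target has $x<t$ at its target, and every other robot at its start translated by $(\delta+2,0)$. The latter robots have $x\ge t+2$, so $P_t$ is a configuration. The pair $(P_t,P_{t+1})$ is a $(1,2\delta+3)$-step for the line $x=t$. Let $t$ run across the strip. ∎

### B. Moving onto the hexagonal lattice

Put $R=2/\sqrt3$. For a robot $p$ of a configuration, let $V(p)$ be the set of points of $\mathcal D_R(p)$ that are closer to $p$ than to any other robot. These sets are disjoint. The *excess* of $p$ is $e(p)=\operatorname{area}V(p)-2\sqrt3$.

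**Lemma 5.** *We have $e(p)\ge0$. Moreover, there is a constant $e_0>0$ such that if $e(p)\le e_0$, then exactly six other robots are within distance 3 of $p$, and they lie within $O(e(p))$ of the vertices of a regular hexagon of side 2 centered at $p$.*

*Proof.* For each other robot $q$ with $\|q-p\|<2R$, the bisector of $p$ and $q$ cuts a cap off $\mathcal D_R(p)$. The cap subtends an angle $2\theta_q$ at $p$, where $\cos\theta_q=\|q-p\|/(2R)$, and so $\theta_q\le\pi/6$. The caps are disjoint, because an open disc of radius $R$ cannot contain three points at pairwise distance at least 2.

Thus $V(p)$ consists of triangles of area $\frac23\sin2\theta_q$, together with sectors of total angle $\alpha=2\pi-\sum_q2\theta_q$. This gives
$$e(p)=\sum_q\Big(\tfrac23\sin2\theta_q-\tfrac{2\sqrt3}{\pi}\theta_q\Big)+\Big(\tfrac23-\tfrac{\sqrt3}{\pi}\Big)\alpha .$$
The coefficient of $\alpha$ is positive. Each summand is a strictly concave function of $\theta_q\in[0,\pi/6]$ that vanishes at both ends, so it is at least a positive constant times $\min(\theta_q,\pi/6-\theta_q)$. Hence $e(p)\ge0$.

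It also follows that $\alpha=O(e(p))$, and that each of the boundedly many $\theta_q$ is within $O(e(p))$ of $0$ or of $\pi/6$. If $e(p)$ is small, exactly six of them are near $\pi/6$. The corresponding robots are at distance $2+O(e(p))$ from $p$. Since their caps are disjoint, their directions are spaced by $\pi/3\pm O(e(p))$. Finally, every point at distance between 2 and 3 from $p$ is within $1.7$ of a vertex of the hexagon, so there is no further robot. ∎

**Lemma 6.** *Let $U$ contain $\mathcal D_R(p)$ for every robot $p$. Let $\varphi:U\to\mathbb R^2$ be injective, piecewise affine and area-preserving, and suppose it moves each point by at most $\delta$. Then the robots can be assigned to distinct sites, with displacement at most $\delta+12$, in cells that meet $\varphi(U)$ in positive area.*

*Proof.* Join $p$ to the sites of all cells that meet $\varphi(V(p))$ in positive area. For any $j$ robots these images have total area at least $2\sqrt3\,j$, so they meet at least $j/16$ cells. Now apply Hall's theorem. ∎

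**Lemma 7.** *Fix constants $K,h$, and let $\ell\ge2h$ be a positive integer. Suppose that some rows and columns are forbidden, at most $h$ among any $\ell$ consecutive ones. A configuration in a vertical or horizontal strip of width $K\ell$ can be moved in time $O(\ell)$ to sites outside the forbidden rows and columns. Every robot stays within distance $O(1)$ of its initial position.*

*Proof.* Let the strip be vertical, and enlarge it by $R$ and then to whole columns. Group the rows into windows of $\ell$ rows. Define $\varphi$ as follows. Compress each window vertically by the factor $(\ell-h)/\ell$, and lay the result, in order, on the allowed rows of that window. Stretch the strip horizontally from its left side by the inverse factor, and lay the result, in order, on the allowed columns.

This map preserves area. The stretching moves a point by $O(\ell)\cdot h/(\ell-h)=O(1)$. The compression and the skipping of rows and columns also move it by $O(1)$. Apply Lemma 6 and Corollary 4. ∎

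## IV. Algorithm for a single block

In this section the robots start and end on sites, within a region that has only a margin of constant width around it.

### A. Unlabeled robots

**Lemma 8.** *Let $C$ be a nonempty cell whose robots are on sites, and let $C'$ be an empty cell that shares a side with $C$. Some robot of $C$ can move to the center of $C'$ in constant time, along a path in $C\cup C'$. The path depends only on the contents of $C$. It is safe whenever all other robots rest on sites or at centers of other cells.*

*Proof.* Centers of other cells are more than 3 away from $C\cup C'$, so only sites matter. We write $(x,y)$ for the point $(x,\sqrt3y)$, and let $C$ contain the sites with $0\le x\le7$ and $0\le y\le3$.

A robot can *jump* straight from $(x,y)$ to $(x+3,y+1)$ if the sites $(x+2,y)$, $(x+1,y+1)$ and $(x+3,y+1)$ are empty, since all other sites are at distance at least 2 from this segment. The same holds for the mirror images of this jump. Using reflections, it suffices to treat two cases.

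Suppose $C'$ is above $C$, and consider the highest robots of $C$. If one of them has $1\le x\le6$, we choose it. Otherwise, by parity, there is only one, with $x=0$ or $x=7$, and it first jumps to $(3,y+1)$ or $(4,y+1)$, respectively. The chosen robot now moves up to the height of the center of $C'$. The only sites that could block it are higher sites whose $x$-coordinate differs from its own by at most 1. These lie in $C\cup C'$ and are empty.

Suppose $C'$ is to the right of $C$, and choose a rightmost robot of $C$. If $y=0$ or $y=3$, it first jumps to $(x+3,1)$ or $(x+3,2)$, respectively. It now moves right to the $x$-coordinate of the center of $C'$. The only sites that could block it are further right and have a $y$-coordinate differing from its own by at most 1. These too lie in $C\cup C'$ and are empty.

In both cases the robot then moves straight to the center, staying at distance at least 2 from all sites outside $C'$. ∎

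We say that $C$ *emits* a robot. Conversely, a cell can *absorb* 16 robots one by one, by reversing the emissions that empty a full cell.

**Lemma 9.** *Let $A$ be an array with $a$ columns and $b$ rows. Suppose the two columns to its left and the two rows below it are empty alongside $A$. Any unlabeled configuration on the sites of $A$ can be moved to any other of the same size in time $O(a+b)$. The motion uses only $A$ and these empty cells.*

*Proof.* We first move a single row to a configuration that depends only on its number of robots. Number its cells $-1,0,1,\dots,a$, starting with the two empty ones. The *source* is the first cell that still holds some of its original robots, or $a+1$ if there is none. The *sink* is initially cell $-1$. The cells strictly between them form the *gap*, and each of these holds at most one robot, at its center. We repeat the following round.

1. If the first cell of the gap holds a robot, the sink absorbs it. If this fills the sink, the vacated cell becomes the new sink and the round ends.
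2. All robots in the gap move one cell towards the sink.
3. The source, if there is one, emits a robot into the last cell of the gap.

The gap never disappears. Indeed, if the source is cell $u$, then fewer than $16u$ robots have been emitted, so the sink is at most cell $u-2$.

At most $a$ rounds end early. Every other round emits a robot as long as any remain, and an emitted robot is absorbed within $a+2$ such rounds. So the process takes time $O(a)$, and its outcome depends only on the number of robots.

Running the process forwards and then backwards, we can rearrange a row arbitrarily. We do this for all even rows in parallel, and then for all odd rows. Columns are treated in the same way.

Now extend a bijection between the two configurations to a permutation of the sites of $A$. Form a bipartite multigraph with one edge for each site, joining its row to the row of its image. This graph is $16a$-regular, so it splits into $16a$ perfect matchings. Allot 16 of them to each column. Rearrange the rows to bring every robot to the column allotted to its edge. Then rearrange the columns to bring it to its target row, and finally rearrange the rows again. No cell ever has to hold more than 16 robots. ∎

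### B. Tiles and shifts

Let $g$ be a large constant, and let $\ell\ge8$ be a power of two. We lay out arrays of $\ell\times\ell$ cells periodically, separated by empty *corridors* that are $g$ cells wide. These arrays are the *tiles*. In the rest of this section, every distance by which a robot strays from its tile during an operation within that tile is bounded independently of $g$. We choose $g$ so large that such operations in different tiles do not interfere.

Ignoring the corridors, we identify the cells of the tiles with $\mathbb Z^2$. In a *shift*, the contents of each cell either stay or are translated to one of the four neighboring cells in $\mathbb Z^2$, and no two nonempty contents end in the same cell. We require that the moving cells in any one tile be the integer points of at most 100 convex polygons, each with at most eight sides and each moving in a single direction.

**Lemma 10.** *A shift can be performed in constant time.*

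*Proof.* First perform it in every tile separately, letting contents that leave the tile move into the adjacent cell of the corridor. This is a $(k,\delta)$-step with $k,\delta=O(1)$, so Lemma 3 applies.

The contents that must cross a vertical corridor now stand in its two outermost columns. Slide these two columns to the middle of the corridor, exchange them there by Lemma 2, and slide them on. The sliding consists of pushes and their reversals. Treat the horizontal corridors in the same way. One more $(O(1),O(1))$-step in every tile brings the arriving contents into their cells. ∎

Let $L\ge2\ell$ be a power of two. We partition $\mathbb Z^2$ into *blocks* of $L\times L$ cells, each a union of tiles. The blocks are arranged as in a brick wall, with consecutive layers offset by $L/2$.

### C. Labeled robots

**Lemma 11.** *Let $r\le L/4$ be a power of two. Divide every block into vertical slabs of width $r$, in consecutive groups of four. The two middle slabs of every group can be exchanged, by translation, in time $O(r+\ell)$. The same holds for horizontal slabs.*

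*Proof.* Cut each pair of middle slabs into *dominoes* of $2r\times r$ cells. A *half-turn* of an array carries the contents of every cell to the cell opposite it with respect to the center. The two squares of a domino are exchanged by a half-turn of the domino, followed by a half-turn of each square.

An array with even sides decomposes into concentric rings, and a half-turn advances each ring by half of its length. In the $t$th *move* we advance by one cell all rings of length at least $2t$. In such a move, the moving cells form four trapezoids. Hence a domino is processed in $O(r)$ moves.

If $r\ge\ell/4$, each tile meets at most four dominoes. Every move, made in all dominoes at once, is then a shift, and the total time is $O(r)$.

Suppose now that $r<\ell/4$, so that each domino lies within a tile. By Lemma 3 there is a constant $c$ such that the moves can be made in constant time each, provided the domino has $c$ empty cells on all sides. If $r\le4c$, the whole exchange has bounded displacement, and we apply Corollary 4 in every tile.

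Otherwise, in every tile we process the $\ell/r$ horizontal strips of height $r$ one at a time. Push the parts of the tile above and below the current strip away by a large constant. Consider an $r\times r$ square of the strip that belongs to no domino. Enlarge it by one cell on all sides, compress it horizontally onto its central $r-2c$ columns, and stretch it vertically so as to preserve area. Since $r>4c$, this moves points by $O(1)$.

Apply Lemma 6 to each such square, and then apply Corollary 4 to the whole strip. In time $O(r)$, this leaves the dominoes in place and gives each of them a margin of $c$ cells. Process all these dominoes in parallel, and undo the preparations. Each strip takes time $O(r)$, for a total of $O(\ell)$. ∎

**Lemma 12.** *Any rearrangement of the robots among the sites of each block can be performed, in all blocks simultaneously, in time $O(L)$ for unlabeled robots and in time $O(L+\ell\log^2L)$ for labeled robots.*

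*Proof.* For unlabeled robots, apply Lemma 9 to each block together with the corridors inside it.

For labeled robots, extend the rearrangement to a permutation of the sites of the block. Address a site by the binary digits of the two coordinates of its cell, and by four more bits for its place within the cell. We use the theorem of Beneš [5]: every permutation of $\{0,1\}^n$ is a product of $2n-1$ *layers*, each of which transposes some pairs of strings that differ only in one fixed bit, and each bit is used by at most two layers. The order of the bits can be prescribed, so we use the same order in all blocks.

A layer on one of the four extra bits, or on the lowest bit of a coordinate, has bounded displacement and acts within tiles. It takes time $O(\ell)$ by Corollary 4.

Lemma 11 with $r=2^i$ interchanges bits $i$ and $i+1$ of a coordinate. For a layer on bit $j$, we bring this bit to the lowest position by $j$ interchanges, perform the layer, and undo the interchanges. This takes time $O(2^j+j\ell)$. Summing over $j<\log_2L$ proves the bound. ∎

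## V. Combining single-block plans

### A. Creating the corridors

We call a configuration *tiled* if all robots are on sites of tiles and the two lowest rows of every tile are empty. In a tiled configuration, a block holds at most $16(L^2-2L)$ robots.

**Lemma 13.** *There is a constant $\ell_0$ such that, for $\ell\ge\ell_0$, any configuration of $m$ robots can be moved to a tiled configuration in time $O(\ell+\sqrt m/\ell)$.*

*Proof.* Let $G$ be a large constant. The $O(1)$ distances below do not depend on $G$. Take $\ell_0\ge G$, and put $n=\lfloor\ell/G\rfloor$ and $s=\lceil\sqrt m/n\rceil$.

Divide the robots by $x$-coordinate into at most $s$ groups of at most $sn^2$ robots, and push the $j$th group to the right by $jG$. Divide each group by $y$-coordinate into at most $s$ subgroups of at most $n^2$ robots, and push the $j$th subgroup up by $jG$. This takes time $O(s)$. The bounding boxes of the subgroups are now at least $G$ apart. Call a box *thin* if it has a side of length at most $20\ell$.

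We break up every box $B$ that is not thin, starting by clearing a wide margin inside it. Let $Y$ be the set of robots within $16\ell$ of the right side of $B$. Push $Y$ to the right by a constant, large enough that the next two operations do not disturb the other robots of $B$.

Take the rows that come within a suitable constant distance of $B$, and partition them into bands of between $\ell$ and $2\ell$ rows. Forbid the three lowest rows of each band, and use Lemma 7 to move $Y$ onto sites of the allowed rows. In each band these robots now lie in an array of $2\ell+O(1)$ columns, which begins $16\ell-O(1)$ to the left of the right side of $B$. Since $|Y|\le n^2\le\ell^2$, we can use Lemma 9 to collect them in the $\ell$ leftmost columns of the array. All robots of $B$ are now at least $8\ell-O(1)\ge\ell$ to the left of its right side.

Divide the robots of $B$ by $x$-coordinate into at most $n$ groups of at most $n$ robots, and push the $j$th group by $jG\le\ell$. Split each group wherever consecutive $x$-coordinates differ by at least $G$. The resulting pieces have width at most $nG\le\ell$, and they are at least $G$ apart. All this takes time $O(\ell)$ and stays within distance $O(1)$ of $B$, so all boxes can be treated in parallel.

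The robots now lie in thin boxes that are at least $G-O(1)$ apart. Apply Lemma 7 to each box, forbidding the corridors and the two lowest rows of the tiles. For large $G$ these motions do not interfere. ∎

### B. Moving robots between blocks

Rearranging within regions of side $O(L)$ is not enough, because robots may have to flow through a long chain of almost full blocks. We therefore let all blocks pass robots on at the same time.

**Lemma 14.** *Let $P,Q$ be tiled configurations in which the start and target cells of each robot differ by at most $L/64$ in each coordinate. If rearrangements within the blocks take time $\tau$, then $P$ can be moved to $Q$ in time $O(\tau+L)$. This holds for both labeled and unlabeled robots.*

*Proof.* Each robot stays in its block or goes to one of the six neighboring blocks. Let $f_{AB}$ be the number of robots that go from $A$ to $B$. They start within $L/64$ cells of one side of $A$, so $f_{AB}\le L^2/4$. In the unlabeled case only these numbers matter.

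Put $\lambda=L/8$. The *core* of a block is what remains after removing $\lambda$ cells from each side. A *lane* from $A$ to $B$ is a straight run of $2\lambda$ cells across their common boundary, with $\lambda$ cells in each block. Its first cell, the *tail*, is adjacent to the core of $A$. Its last cell, the *head*, is adjacent to the core of $B$.

The cores of two neighboring blocks have at least $L/4$ rows or columns in common. So there is room for a bundle of $\lceil f_{AB}/(16\lambda)\rceil\le L/8$ consecutive lanes from $A$ to $B$, and for a similar bundle from $B$ to $A$. All lanes are disjoint.

Suppose a block has $a$ incoming and $b$ outgoing lanes. List the lanes of each kind bundle by bundle, and pair the first $\min(a,b)$ lanes of the two lists. The paired lanes fall into at most 11 pairs of equally long runs of consecutive lanes. Rearrange the block so that:

- its halves of the outgoing lanes hold exactly the robots that must leave, each in a lane to the correct neighbor;
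- the heads of the paired incoming lanes are empty;
- its halves of the unpaired incoming lanes are empty.

We check that the robots that stay in the block fit into the other cells. Let $f$ be the larger of the numbers of arriving and departing robots. The number of reserved cells is
$$\max(a,b)\,\lambda+\min(a,b)\ \le\ \frac f{16}+6\lambda+\frac{6L}8\ <\ \frac f{16}+2L .$$
Since $P$ and $Q$ are both tiled, at most $16(L^2-2L)-f$ robots stay, so they fit.

We now *advance* the contents of all lanes by one cell, $\lambda$ times. When all heads are empty, an advance is a shift, and it leaves all tails empty. The head of an unpaired incoming lane remains empty until the last advance. Between two advances, we empty the heads of the paired lanes by transferring to them the vacancies at the paired tails.

As in the pebble problem, a vacancy is moved along a row or column by moving every content on the way one cell towards it. Give the core coordinates in which its diagonal consists of the cells $(i,i)$. For one pair of runs, we move all the vacancies together in four stages:

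1. from the tails, along their rows or columns, to diagonal cells $(i,i)$, where $i$ ranges over an interval $I$;
2. along columns to the cells $(i,i+c)$, where $I+c$ is the interval of rows or columns of the heads;
3. along rows to the cells $(i+c,i+c)$;
4. along rows or columns to the heads.

In each stage the moving cells form a trapezoid or a parallelogram, so the stage is a shift. Only the core and the chosen tails and heads are affected. We treat the pairs of runs one after the other, in all blocks in parallel. By Lemma 10, this takes constant time between two advances.

After $\lambda$ advances, the original contents of the first half of each lane occupy its second half. Nothing else has changed blocks, since a content that enters a tail needs $\lambda$ further advances to cross the boundary. A final rearrangement within the blocks produces $Q$. ∎

### C. Makespan analysis

Given an instance of displacement at most $d$, we apply Lemma 13 to both $S$ and $T$, in time $\tau_0=O(\ell+\sqrt m/\ell)$. The two tiled configurations have displacement at most $d+2\tau_0$. So Lemma 14 applies with some $L=O(d+\ell+\sqrt m/\ell)$, and we finish by reversing the motion that was applied to $T$.

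For unlabeled robots we choose $\ell=\Theta(m^{1/4})$. By Lemma 12, the total time is $O(L)=O(d+m^{1/4})$.

For labeled robots we choose $\ell=\Theta(m^{1/4}/\log m)$, at least $\ell_0$. Then $L=O(d+m^{1/4}\log m)$, and the total time is $O(L+\ell\log^2L)$. The second term is $O(m^{1/4}\log m)$ if $d\le m$, and it is $O(d)$ if $d>m$. We have proved the following.

**Theorem 15.** *Let $S$ and $T$ be any two configurations of $m$ unit discs in the plane, with displacement at most $d$. There is a collision-free motion from $S$ to $T$ of makespan $O(d+m^{1/4})$ if the discs are unlabeled, and of makespan $O(d+m^{1/4}\log m)$ if they are labeled.*

## VI. Density and stretch

We now show that the term $m^{1/4}$ cannot be avoided, even when the robots are free to choose their targets.

**Proposition 16.** *For every sufficiently large $m$ there is an unlabeled instance of displacement less than 3 for which every motion has makespan $\Omega(m^{1/4})$.*

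*Proof.* Let $S$ consist of $m$ sites closest to the origin, and let $\rho$ be the largest of their norms. The Voronoi hexagons of these sites in $H$ have area $2\sqrt3$ and circumradius $R$, and they cover $\mathcal D_{\rho-2}(0)$. Hence $2\sqrt3\,m\ge\pi(\rho-2)^2$, and $\rho=O(\sqrt m)$.

Let $H'$ be $H$ rotated by $30^\circ$. Repeat the proof of Lemma 6 with $\varphi$ the identity and with the Voronoi hexagons of $H'$ in place of the cells. This gives an injection $S\to H'$ of displacement at most $2R<3$, and we let $T$ be its image. The disc $\mathcal D_{\rho+3}(0)$ contains $T$, and it contains at most $\pi(\rho+5)^2/(2\sqrt3)\le m+O(\sqrt m)$ points of $H'$. Thus, in $T$ as well as in $S$, all but $O(\sqrt m)$ robots have all six of their lattice neighbors.

Fix a smooth even function $\psi:\mathbb R^2\to\mathbb R$ that is supported in $1<\|z\|<3$ and equals $\cos(6\arg z)$ on the circle $\|z\|=2$. Define
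$$\Psi(p_1,\dots,p_m)=\sum_{i<j}\psi(p_i-p_j).$$
This does not depend on the labels. The only distance less than 3 between distinct points of either lattice is 2, so
$$\Psi(S)=3m-O(\sqrt m),\qquad \Psi(T)=-3m+O(\sqrt m).$$

The gradient of $\Psi$ with respect to $p_i$ is $\sum_{j\ne i}\nabla\psi(p_i-p_j)$, and we claim that its norm is $O(e(p_i))$ in every configuration. The function $\nabla\psi$ is odd and Lipschitz. If $e(p_i)\le e_0$, then by Lemma 5 only six terms can be nonzero, and opposite ones cancel up to $O(e(p_i))$. If $e(p_i)>e_0$, the claim holds because the sum is bounded.

Consider a motion from $S$ to $T$ of makespan $M\le\sqrt m$. At all times, the disjoint sets $V(p_i)$ lie in $\mathcal D_{\rho+M+2}(0)$. Therefore
$$\sum_ie(p_i)\ \le\ \pi(\rho+M+2)^2-\pi(\rho-2)^2\ =\ O\big((M+1)\sqrt m\big).$$
Since speeds are at most 1, we get $|d\Psi/dt|=O((M+1)\sqrt m)$ almost everywhere. Integrating over the motion gives
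$$6m-O(\sqrt m)=O\big(M(M+1)\sqrt m\big),$$
and hence $M=\Omega(m^{1/4})$. ∎

Translating any configuration by a distance $d$ gives an unlabeled instance that requires time $d$. Together with Theorem 15 and Proposition 16, this yields our main result.

**Theorem 17.** *For all $m\ge2$ and $d\ge3$,*
$$M_{\rm u}(m,d)=\Theta\big(d+m^{1/4}\big),$$
*and $M_{\rm l}(m,d)$ lies between $\Omega(d+m^{1/4})$ and $O(d+m^{1/4}\log m)$.*

## VII. Open problems and future work

We have determined the worst-case makespan for unlabeled discs up to a constant factor, but for labeled discs a logarithmic gap remains. It arises only from sorting within a block (Lemma 12). It would be interesting to know whether labels really cost more when $d$ is large.

Our bounds are not tight when $d$ is much smaller than the radius of a disc, and we have made no attempt to keep the constants small. Finally, we used in an essential way that the densest packing of discs is a lattice packing, and that its optimality has a local proof. It is natural to ask what replaces these properties for discs of different sizes, or for balls in three dimensions.
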